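\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\usepackage[textheight=21cm, textwidth=15cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newproof{proof}{Proof}
\newproof{proofA}{Proof of Theorem \ref{TH:Main}}
\newproof{proofB}{Proof of Theorem \ref{TH:Explicit}}
\newproof{proofC}{Proof of Theorem \ref{TH:Deg}}
\newproof{proofD}{Proof of Theorem \ref{TH:DegCompact}}
\newdefinition{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ha}{\mathbb{H}_{\alpha}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\NN}{\mathcal{N}}
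\newcommand{\MM}{\mathfrak{M}}
\newcommand{\DA}{\mathcal{D}(A)}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\begin{frontmatter}

\title{Frequency theorem without resolvent and controllability conditions and its degenerate case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a frequency-domain condition which is necessary and sufficient for the existence of a strict quadratic Lyapunov functional for a linear control system in a Hilbert space with an unbounded quadratic form. Nothing is assumed about the spectrum, the resolvent, controllability or regularity of solutions. This removes both hypotheses from the Frequency Theorem for parabolic equations of M.~M.~Anikushin. We also treat non-strict frequency inequalities. Under assumptions weaker than those of that theorem, a bounded functional exists if the logarithm of the margin in the inequality is uniformly locally integrable. For finitely many inputs this condition cannot be weakened, and for infinitely many inputs the conclusion fails already for the margin $c\exp(-1/|\omega|)$. For semilinear parabolic equations we obtain invariant quadratic cones at the critical value of the Lipschitz constant.
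\end{abstract}

\end{frontmatter}

\section{Introduction}

Let us fix the setting and state the results at once. Except in Section \ref{SEC:Parab}, scalars are complex. Consider Hilbert spaces $\HH$ and $\Xi$, a $C_0$-semigroup $G(t)$ in $\HH$ with generator $A$, an operator $B\in\LL(\Xi;\HH)$ and the control system
\begin{equation}\label{EQ:System}
\dot v(t)=Av(t)+B\xi(t).
\end{equation}
Solutions are always mild solutions. We give $\DA$ the graph norm and put $R(p):=(pI-A)^{-1}$. Let $\Ha$ be any Hilbert space with continuous embeddings $\DA\subset\Ha\subset\HH$, and let $|\cdot|_\alpha$ be its norm. On $\WW:=\Ha\times\Xi$ we are given a Hermitian form $\FF(z)=(Qz,z)_\WW$, where $Q=Q^*\in\LL(\WW)$. For $\omega\in\RR$ and $z=(v,\xi)\in\DA\times\Xi$ put
\[
r_\omega(z):=i\omega v-Av-B\xi,\qquad \WW_\omega:=\operatorname{Ker}r_\omega .
\]
The Frequency Theorem connects the \textit{frequency inequality}
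\begin{equation}\label{EQ:Classical}
\FF(z)\le-\delta|z|_\WW^2\quad\text{for all }\omega\in\RR,\ z\in\WW_\omega
\end{equation}
with the existence of a Hermitian form $V$ such that solutions $w=(v,\xi)$ of \eqref{EQ:System} satisfy
\begin{equation}\label{EQ:Diss}
V(v(T))-V(v(0))+\int_0^T\FF(w(t))dt\le-\delta\int_0^T|w(t)|_\WW^2dt .
\end{equation}
M.~M.~Anikushin \cite[Theorem 1]{AnikParab} proved that these two properties, each with some $\delta>0$, are equivalent, with $V$ bounded on $\Ha$. He assumed that $G(t)$ is a $C_0$-semigroup in $\Ha$ and that
\begin{description}
\item[\textbf{(RES)}] $R(i\omega)$ exists for all $\omega\in\RR$ and $\sup_\omega\|R(i\omega)\|_{\HH\to\Ha}<\infty$.
\end{description}
(In \cite{AnikParab} the right-hand side of \eqref{EQ:Classical} contains $|\xi|_\Xi^2$, which is equivalent under \textbf{(RES)}.) Neither assumption can simply be deleted; see Subsection \ref{SUB:Strict}. We remove both by testing $\FF$ on approximate harmonic solutions and by letting the system determine the domain of $V$.

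Fix $\mu>0$ greater than the growth bound of $G(t)$. Let $\ZZ$ be the Hilbert space of $\WW$-valued functions with
\[
\|w\|_\ZZ^2:=\int_0^\infty e^{-2\mu t}|w(t)|_\WW^2dt<\infty .
\]
A solution $w=(v,\xi)\in\ZZ$ of \eqref{EQ:System} with $v(0)=v_0\in\HH$ is a \textit{process through} $v_0$. These form a set $\MM_{v_0}$, and $\MM$ denotes the linear space of all processes. Put
\begin{gather*}
\XX:=\{v_0\in\HH:\MM_{v_0}\ne\emptyset\},\qquad |v_0|_\XX:=\inf_{w\in\MM_{v_0}}\|w\|_\ZZ,\\
d_\omega(z):=\inf_{w\in\MM}\|e^{i\omega\cdot}z-w\|_\ZZ\quad\text{for }z\in\WW .
\end{gather*}
Then $\XX$ is a normed space containing $\DA$, and $d_\omega$ vanishes on $\WW_\omega$. By a \textit{Lyapunov form with margin} $\delta\ge0$ we mean a bounded Hermitian form $V$ on $\XX$ which satisfies \eqref{EQ:Diss} for all processes and all $T\ge0$.

\begin{theorem}\label{TH:Main}
For arbitrary $A$, $B$, $\Ha$ and $\FF$ as above, the following are equivalent.

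1. There are $\delta,\gamma>0$ such that $\FF(z)\le-\delta|z|_\WW^2+\gamma\, d_\omega(z)^2$ for all $\omega\in\RR$ and $z\in\WW$.

2. There is a Lyapunov form with a positive margin.

\noindent Under item 1 there is such a form with the same $\delta$ and with $|V(v)|\le\gamma\mu^{-1}|v|_\XX^2$.
\end{theorem}

The second theorem expresses the criterion through $A$ and $B$ and gives cases in which it reduces to \eqref{EQ:Classical}. It uses the following conditions.
\begin{description}
\item[\textbf{(SOL)}] There is $c>0$ such that for all $\omega\in\RR$ and $f\in\Ha$ the equation $r_\omega(z)=f$ has a solution with $|z|_\WW\le c|f|_\alpha$.
\item[\textbf{(PAR)}] The semigroup $G(t)$ is analytic and $A$ has compact resolvent.
\end{description}

\begin{theorem}\label{TH:Explicit}
Along with items 1 and 2 of Theorem \ref{TH:Main}, consider the following statements.

3. There are $\delta,\gamma>0$ such that
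\begin{equation}\label{EQ:Residual}
\FF(v,\xi)\le-\delta(|v|_\alpha^2+|\xi|_\Xi^2)+\gamma|i\omega v-Av-B\xi|_\alpha^2
\end{equation}
for all $\omega\in\RR$, $v\in\DA$ and $\xi\in\Xi$ with $Av+B\xi\in\DA$.

4. There are $\delta>0$ and $P=P^*\in\LL(\Ha)$ such that $V(v)=(Pv,v)_\alpha$ satisfies \eqref{EQ:Diss} for all $T\geq 0$ and all solutions with $v\in C([0,T];\Ha)$ and $\xi\in L_2(0,T;\Xi)$.

\noindent Then:
\begin{enumerate}
\item[a)] the implications $4\Rightarrow3\Rightarrow1$ always hold;
\item[b)] if $\Ha\subset\XX$, then items 1--4 are equivalent;
\item[c)] under \textbf{(SOL)} or \textbf{(PAR)}, each of items 1--3 is equivalent to \eqref{EQ:Classical} with some $\delta>0$.
\end{enumerate}
\end{theorem}

If $G(t)$ is a $C_0$-semigroup in $\Ha$, then $\Ha\subset\XX$ for large $\mu$. Moreover, \textbf{(RES)} implies \textbf{(SOL)}. So Theorem 1 of \cite{AnikParab} is contained in b) and c). When \textbf{(RES)} is dropped from it, \eqref{EQ:Residual} is the exact condition for its conclusion.

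We next pass to the degenerate case $\delta=0$, which is not considered in \cite{AnikParab}. Here we need
\begin{description}
\item[\textbf{(REG)}] $\sup_{\omega\in\RR}\|R(\mu+i\omega)\|_{\HH\to\Ha}<\infty$.
\end{description}
This follows from \textbf{(RES)} by the resolvent identity. It is automatic if $\Ha=\HH$ or if $G(t)$ is analytic.

\begin{theorem}\label{TH:Deg}
Assume \textbf{(SOL)} and \textbf{(REG)}; in particular, \textbf{(RES)} is sufficient. Suppose that
\begin{equation}\label{EQ:Margin}
\FF(z)\le-m(\omega)|z|_\WW^2\quad\text{for all }\omega\in\RR,\ z\in\WW_\omega,
\end{equation}
where $m\colon\RR\to[0,1]$ is measurable and
\begin{equation}\label{EQ:Log}
\sup_{a\in\RR}\int_a^{a+1}\log\frac1{m(\omega)}\,d\omega<\infty .
\end{equation}
Then there is a Lyapunov form with margin $0$.
\end{theorem}

Condition \eqref{EQ:Log} is sharp in two senses. For finitely many inputs it describes exactly the frequency functions all of whose stable realizations have a Lyapunov form (Theorem \ref{TH:SharpFinite}). For $m(\omega)=c\exp(-|\omega|^{-\beta})$ with small $c>0$, the conclusion holds for all systems under consideration if and only if $\beta<1$ (Theorem \ref{TH:SharpExample}). In the presence of compactness, \eqref{EQ:Log} need not be checked.

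\begin{theorem}\label{TH:DegCompact}
Let $\FF(0,\xi)\le-\varepsilon|\xi|_\Xi^2$ for some $\varepsilon>0$ and all $\xi\in\Xi$. Assume one of the following:
\begin{enumerate}
\item[a)] \textbf{(PAR)} holds, the embedding $\DA\subset\Ha$ is compact, and $r_\omega$ maps $\DA\times\Xi$ onto $\HH$ for every $\omega\in\RR$;
\item[b)] \textbf{(RES)} holds and $B$ is compact.
\end{enumerate}
Then a Lyapunov form with margin $0$ exists if and only if \eqref{EQ:Classical} holds with $\delta=0$.
\end{theorem}

Let us place these statements among the known ones. In finite dimensions the strict theorem needs no controllability; for the history see S.~V.~Gusev and A.~L.~Likhtarnikov \cite{GusevLikh}. The strict infinite-dimensional theorems of V.~A.~Yakubovich \cite{Yak}, A.~L.~Likhtarnikov and V.~A.~Yakubovich \cite{LY76,LY77} and J.-Cl.~Louis and D.~Wexler \cite{LW} assume a form of stabilizability. A.~V.~Proskurnikov \cite{Prosk} relaxed it by adding an auxiliary input with a large cost, and this device is used in \cite{AnikParab}.

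The most general result in this direction known to us is due to M.~M.~Anikushin \cite[Theorem 1.2]{AnikDelay}. It admits forms defined on an intermediate Banach space and a separate space of initial data. It still requires the absence of imaginary spectrum, uniform resolvent bounds and controllability of the extended system. His later Hamiltonian treatment \cite{AnikSA} of the stationary problem works with exponential dichotomies and $L_2$-controllability.

Our proofs borrow two ideas. One is to obtain $V$ as an optimal value, as in the papers above and in the work of J.~C.~Willems \cite{Willems}. The other is the penalization from \cite{Prosk}. The new point is that we optimize over all square-integrable functions and penalize the distances from their shifts to $\MM$. In this way no evolution equation has to be solved.

The non-strict problem has been studied under controllability assumptions \cite{Yak,LY77}; see also the announcement \cite{ProskNote}, whose full text we have not been able to compare with Theorem \ref{TH:Deg}. L.~Pandolfi \cite{Pandolfi} reviews results for boundary control systems, where degeneration at infinite frequency occurs. Such degeneration is not covered here. For the bounded real lemma, J.~A.~Ball, S.~ter Horst and M.~Kurula \cite{BHK} obtain possibly unbounded solutions for minimal systems and bounded ones for $L^2$-minimal systems. Theorem \ref{TH:Deg} gives bounded forms, and the uncontrollable part of the system may be unstable and infinite-dimensional. Condition \eqref{EQ:Log} is a translation-invariant version of Szeg\H{o}'s condition from factorization theory \cite{RosRov}.

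Theorem \ref{TH:Main} is proved in Section \ref{SEC:Opt}, Theorem \ref{TH:Explicit} in Section \ref{SEC:Relax}, and Theorems \ref{TH:Deg} and \ref{TH:DegCompact} in Section \ref{SEC:Deg}. Section \ref{SEC:Parab} deals with semilinear parabolic equations, and Section \ref{SEC:Sharp} contains the counterexamples. The letter $c$ denotes positive constants which may change from line to line.

\section{Optimization of penalized quadratic functionals}\label{SEC:Opt}

Put $\FF_\delta(z):=\FF(z)+\delta|z|_\WW^2$ and $\YY:=L_2(0,\infty;\WW)\subset\ZZ$. For $y\in\YY$ let $\hat y(p):=\int_0^\infty e^{-pt}y(t)dt$, so that $\hat y(i\omega)$ is the Fourier transform. Given $u\in\ZZ$ and $s\in\RR$, we extend $u$ by zero to negative times and define $\tau_su\in\ZZ$ by $(\tau_su)(t):=u(t+s)$ for $t>0$. Clearly,
\begin{equation}\label{EQ:Shift}
\|\tau_su\|_\ZZ\le e^{\mu s}\|u\|_\ZZ .
\end{equation}
Besides linearity, we use only two properties of processes.
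\begin{description}
\item[\textbf{(S1)}] If $w=(v,\xi)\in\MM$ and $s\ge0$, then $\tau_sw\in\MM_{v(s)}$.
\item[\textbf{(S2)}] If $w\in\MM_0$ and $s\le0$, then $\tau_sw\in\MM_0$.
\end{description}
For $w\in\ZZ$ and $y\in\YY$, let $w\diamond_Ty\in\YY$ be equal to $w(t)$ for $t\le T$ and to $y(t-T)$ for $t>T$.

\begin{lemma}\label{LEM:Sup}
Let $\delta,c_0\ge0$ and let $\JJ$ be a Hermitian form on $\YY\times\XX$. Suppose that for all $y\in\YY$, $v_0\in\XX$, $w=(v,\xi)\in\MM$ and $T\ge0$ we have
\begin{gather}
\JJ(0,v_0)\ge-c_0|v_0|_\XX^2,\qquad \JJ(y,v_0)\le c_0|v_0|_\XX^2,\label{EQ:JBounds}\\
\JJ(w\diamond_Ty,v(0))=\int_0^T\FF_\delta(w(t))dt+\JJ(y,v(T)).\label{EQ:JConcat}
\end{gather}
Then $V(v_0):=\sup_{y\in\YY}\JJ(y,v_0)$ is a Lyapunov form with margin $\delta$, and $|V(v_0)|\le c_0|v_0|_\XX^2$.
\end{lemma}
\begin{proof}
The bound follows from \eqref{EQ:JBounds}, and clearly $V(\lambda v_0)=|\lambda|^2V(v_0)$. In the identity
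\[
\JJ(y_1+y_2,v_1+v_2)+\JJ(y_1-y_2,v_1-v_2)=2\JJ(y_1,v_1)+2\JJ(y_2,v_2)
\]
take the supremum over $(y_1,y_2)$. The pair $(y_1+y_2,y_1-y_2)$ also runs over all of $\YY^2$, so $V$ satisfies the parallelogram law. Hence $b(v_1,v_2):=\frac14(V(v_1+v_2)-V(v_1-v_2))$ is symmetric and biadditive. The additive function $\RR\ni t\mapsto b(tv_1,v_2)$ is locally bounded and therefore linear. Together with $V(iv_0)=V(v_0)$, this shows that $V$ is a Hermitian form.

The left-hand side of \eqref{EQ:JConcat} is at most $V(v(0))$. Taking the supremum over $y$ on the right, we get \eqref{EQ:Diss}. \qed
\end{proof}

Let $\Pi$ be the orthogonal projector in $\ZZ$ onto $\MM^\perp$, so that $d_\omega(z)=\|\Pi(e^{i\omega\cdot}z)\|_\ZZ$. Our penalty is
\[
\NN(u):=\int_{-\infty}^{\infty}\|\Pi\tau_su\|_\ZZ^2\,ds\in[0,\infty],\qquad u\in\ZZ .
\]

\begin{lemma}\label{LEM:Penalty}
1) $\NN(\tau_{-T}u)=\NN(u)$ for $u\in\ZZ$ and $T\ge0$.

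2) For $w\in\MM_{v_0}$ the function $s\mapsto\Pi\tau_sw$ depends only on $v_0$, it does so linearly, and $\NN(w)\le(2\mu)^{-1}|v_0|_\XX^2$.

3) For $y\in\YY$ we have $\NN(y)=\frac1{2\pi}\int_\RR d_\omega(\hat y(i\omega))^2d\omega<\infty$.
\end{lemma}
\begin{proof}
1) This follows from $\tau_s\tau_{-T}u=\tau_{s-T}u$.

2) By \textbf{(S1)} and \textbf{(S2)} we have $\Pi\tau_sw=0$ for all $s$ if $w\in\MM_0$. This gives the first two claims. For any $w\in\MM_{v_0}$ we have $\Pi\tau_sw=0$ when $s\ge0$. So \eqref{EQ:Shift} yields $\NN(w)\le(2\mu)^{-1}\|w\|_\ZZ^2$, and we take the infimum over $\MM_{v_0}$.

3) By Fubini's theorem, $\int_\RR\|\tau_sy\|_\ZZ^2ds=(2\mu)^{-1}\|y\|_\YY^2$. If $y$ has compact support, then $s\mapsto\tau_sy$ is integrable by \eqref{EQ:Shift}. Its Fourier transform at $\omega$ is the function
\[
t\mapsto\int_\RR e^{-i\omega s}y(t+s)ds=e^{i\omega t}\hat y(i\omega).
\]
Both sides, as elements of $L_2(\RR;\ZZ)$, depend continuously on $y\in\YY$. So the formula holds for all $y\in\YY$. It remains to apply $\Pi$ and the Plancherel theorem. \qed
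\end{proof}

\begin{proofA}
$1\Rightarrow2$. For $y\in\YY$, $v_0\in\XX$ and any $w\in\MM_{v_0}$ put
\[
\JJ(y,v_0):=\int_0^\infty\FF_\delta(y(t))dt-2\gamma\NN(y-w).
\]
By Lemma \ref{LEM:Penalty} this is a well-defined Hermitian form, and $\JJ(0,v_0)\ge-\gamma\mu^{-1}|v_0|_\XX^2$. The Plancherel theorem, item 1 and Lemma \ref{LEM:Penalty} give
\[
\int_0^\infty\FF_\delta(y(t))dt=\frac1{2\pi}\int_\RR\FF_\delta(\hat y(i\omega))d\omega\le\gamma\NN(y)\le2\gamma\NN(y-w)+2\gamma\NN(w).
\]
Hence $\JJ(y,v_0)\le\gamma\mu^{-1}|v_0|_\XX^2$. Finally,
\[
w\diamond_Ty-w=\tau_{-T}(y-\tau_Tw)\quad\text{and}\quad\tau_Tw\in\MM_{v(T)},
\]
so \eqref{EQ:JConcat} follows from part 1) of Lemma \ref{LEM:Penalty}. Thus Lemma \ref{LEM:Sup} applies with $c_0=\gamma\mu^{-1}$.

$2\Rightarrow1$. Let $V$ have margin $\delta>0$. Take $\omega\in\RR$, $z\in\WW$ and $w=(v,\xi)\in\MM$. Put $u:=w-e^{i\omega\cdot}z$ and $\epsilon:=\|u\|_\ZZ$. The process $\tau_1w-e^{i\omega}w$ passes through $v(1)-e^{i\omega}v(0)$ and equals $\tau_1u-e^{i\omega}u$. Therefore
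\[
|v(1)-e^{i\omega}v(0)|_\XX\le(1+e^\mu)\epsilon,\qquad|v(0)|_\XX\le(2\mu)^{-1/2}|z|_\WW+\epsilon .
\]
The forms $V$ and $\FF_\delta$ are bounded and do not change when the argument is multiplied by a unimodular number. Consequently,
\[
|V(v(1))-V(v(0))|+\Big|\int_0^1\FF_\delta(w(t))dt-\FF_\delta(z)\Big|\le c\epsilon(|z|_\WW+\epsilon)
\]
with $c$ independent of $\omega$, $z$ and $w$. Now \eqref{EQ:Diss} with $T=1$ gives
\[
\FF_\delta(z)\le c\epsilon(|z|_\WW+\epsilon)\le\tfrac\delta2|z|_\WW^2+\gamma\epsilon^2
\]
for a suitable $\gamma$. The infimum over $w$ yields item 1 with $\delta/2$. \qed
\end{proofA}

\begin{remark}
The operators $A$ and $B$ do not appear in this proof. One may take any linear space of pairs consisting of a state trajectory $v(\cdot)$ in a vector space and a signal $w\in\ZZ$ with values in a Hilbert space, subject to \textbf{(S1)} and \textbf{(S2)}. Then $|\cdot|_\XX$ is a seminorm and Theorem \ref{TH:Main} holds verbatim. For example, the signal may include point measurements of the state of a delay equation.
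\end{remark}

\section{Relaxing the resolvent condition}\label{SEC:Relax}

We need two elementary facts. First, if $(v,\xi)$ solves \eqref{EQ:System} and $\chi\in C^1[0,T]$, then $\int_0^T\chi v\,dt\in\DA$ and
\begin{equation}\label{EQ:Parts}
A\int_0^T\chi v\,dt+B\int_0^T\chi\xi\,dt=\chi(T)v(T)-\chi(0)v(0)-\int_0^T\chi'v\,dt .
\end{equation}
For classical solutions this is integration by parts, and it extends to mild ones because $A$ is closed. Second, for every $\delta>0$ there is $c$ such that
\begin{equation}\label{EQ:Perturb}
\FF_{\delta/2}(z)\le\FF_\delta(z')+c|z-z'|_\WW^2\quad\text{for all }z,z'\in\WW .
\end{equation}
This follows from the boundedness of $\FF_\delta$ and Young's inequality.

\begin{proofB}
a) Assume item 4. Let $z=(v_0,\xi_0)\in\DA\times\Xi$ and $f:=Av_0+B\xi_0\in\DA$. The function $v(t)=v_0+\int_0^tG(s)f\,ds$ solves \eqref{EQ:System} with $\xi\equiv\xi_0$ and is continuously differentiable in $\DA$. Dividing \eqref{EQ:Diss} by $T$ and letting $T\to0$, we get
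\[
2\re(Pv_0,f)_\alpha+\FF_\delta(z)\le0 .
\]
Since $f=i\omega v_0-r_\omega(z)$, this gives $\FF_\delta(z)\le2\|P\|\,|z|_\WW|r_\omega(z)|_\alpha$. Item 3 follows with $\delta/2$.

Assume item 3, and fix $\rho\in C_0^\infty(0,1)$ with $\int\rho=1$. Given $\omega\in\RR$, $z\in\WW$ and $w=(v,\xi)\in\MM$, put $z':=\int_0^1\rho(t)e^{-i\omega t}w(t)dt$. By \eqref{EQ:Parts} we have $z'\in\DA\times\Xi$ and
\[
r_\omega(z')=\int_0^1\rho'(t)e^{-i\omega t}v(t)dt\in\DA .
\]
Thus \eqref{EQ:Residual} applies to $z'$. From $\int\rho=1$ and $\int\rho'=0$ we obtain
\[
|z-z'|_\WW+|r_\omega(z')|_\alpha\le c\|w-e^{i\omega\cdot}z\|_\ZZ,
\]
where $c$ depends only on $\rho$ and $\mu$. By \eqref{EQ:Perturb}, $\FF_{\delta/2}(z)\le c\|w-e^{i\omega\cdot}z\|_\ZZ^2$. The infimum over $w$ gives item 1.

b) It remains to prove $2\Rightarrow4$. By the variation of constants formula, the pairs $(v_0,w)$ with $v_0\in\Ha$ and $w\in\MM_{v_0}$ form a closed subspace of $\Ha\times\ZZ$. It projects onto $\Ha$, so the open mapping theorem gives $|v_0|_\XX\le c|v_0|_\alpha$. Hence a Lyapunov form restricts to $(Pv,v)_\alpha$ with $P=P^*\in\LL(\Ha)$. A solution as in item 4 extends to a process, because $v(T)\in\XX$. Therefore it satisfies \eqref{EQ:Diss}.

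c) Item 1 implies \eqref{EQ:Classical}, since $d_\omega=0$ on $\WW_\omega$. We must deduce item 3 from \eqref{EQ:Classical}.

Under \textbf{(SOL)}, take $z$ as in item 3 and find $z_1$ with $r_\omega(z_1)=r_\omega(z)$ and $|z_1|_\WW\le c|r_\omega(z)|_\alpha$. Then apply \eqref{EQ:Perturb} with $z'=z-z_1\in\WW_\omega$.

Under \textbf{(PAR)}, suppose that item 3 fails. Then there are $\omega_n$ and $z_n=(v_n,\xi_n)$ such that, with $f_n:=r_{\omega_n}(z_n)$,
\[
|z_n|_\WW=1,\qquad\FF(z_n)>-\delta/2+n|f_n|_\alpha^2 .
\]
In particular, $f_n\to0$ in $\HH$. To contradict \eqref{EQ:Classical}, it is enough to show that the distance in $\WW$ from $z_n$ to $\bigcup_\omega\WW_\omega$ tends to zero along a subsequence.

Suppose that $|\omega_n|\to\infty$. By analyticity, $R(i\omega_n)$ exists for large $n$ and is bounded in $\LL(\HH;\DA)$. So the points $(v_n-R(i\omega_n)f_n,\xi_n)\in\WW_{\omega_n}$ do the job.

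Otherwise we may assume that $\omega_n\to\omega$, and then $r_\omega(z_n)\to0$ in $\HH$. The range of $r_\omega\in\LL(\DA\times\Xi;\HH)$ contains the range of the Fredholm operator $i\omega I-A$, so it is closed. Hence the distance in $\DA\times\Xi$ from $z_n$ to $\operatorname{Ker}r_\omega=\WW_\omega$ tends to zero. \qed
\end{proofB}

\begin{remark}
Let $\Ha=\HH$, $\Xi=\{0\}$ and let $A$ be skew-adjoint. The whole spectrum is imaginary and no nonzero solution is square-integrable, so neither \textbf{(RES)} nor stabilizability holds. Theorem \ref{TH:Explicit} shows that item 4 holds if and only if, for some $\epsilon>0$, we have $\FF(v)\le-\epsilon|v|^2$ on every spectral subspace of $-iA$ corresponding to an interval $[\omega-\epsilon,\omega+\epsilon]$. Indeed, $|r_\omega(v)|\le\epsilon|v|$ on this subspace, and the distance to it from any $v\in\DA$ is at most $\epsilon^{-1}|r_\omega(v)|$.
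\end{remark}

\section{The degenerate case}\label{SEC:Deg}

Where $m$ vanishes, a quadratic penalty cannot absorb the terms which are linear in the residual. We cancel these terms by a causal multiplier, which does not disturb \eqref{EQ:JConcat}.

Let $\CC_s:=\{\re p>s\}$. We use Hardy spaces $H^2(\CC_s)$ of functions with values in Hilbert spaces and the Paley--Wiener theorems for half-planes and strips. For functions on the imaginary axis we write $\langle f,g\rangle:=\frac1{2\pi}\int_\RR(f(i\omega),g(i\omega))d\omega$ and $\|f\|_2^2:=\langle f,f\rangle$.

\begin{lemma}\label{LEM:Trace}
Under \textbf{(REG)} the function $R\colon\CC_\mu\to\LL(\HH;\Ha)$ is bounded and analytic. A vector $v_0\in\HH$ belongs to $\XX$ if and only if $R(\cdot)v_0\in H^2(\CC_\mu;\Ha)$, and the norm of this function is equivalent to $|v_0|_\XX$.
\end{lemma}
\begin{proof}
For $p=s+i\omega\in\CC_\mu$ we have $R(p)=R(\mu+i\omega)(I-(s-\mu)R(p))$. The second factor is bounded in $\LL(\HH)$ by the Hille--Yosida estimate. This proves the first claim.

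For $(v,\xi)\in\MM_{v_0}$ we have $R(p)v_0=\hat v(p)-R(p)B\hat\xi(p)$ in $\CC_\mu$. So the $H^2$-norm of $R(\cdot)v_0$ is at most $c|v_0|_\XX$. For the converse, use the process $(G(\cdot)v_0,0)$ and the Paley--Wiener theorem. \qed
\end{proof}

Put $\kappa:=2\mu$, and for $p\in\CC_{-\mu}$ define
\[
E(p)(v,\xi):=v-R(p+\kappa)(\kappa v+B\xi),\qquad g_{v_0}(p):=R(p+\kappa)v_0 .
\]
Under \textbf{(REG)} the function $E\colon\CC_{-\mu}\to\LL(\WW;\Ha)$ is bounded and analytic, and
\begin{equation}\label{EQ:gBound}
\|g_{v_0}\|_{H^2(\CC_{-\mu};\Ha)}\le c|v_0|_\XX .
\end{equation}
For $v\in\DA$ we have
\begin{equation}\label{EQ:EFormula}
E(p)(v,\xi)=R(p+\kappa)(pv-Av-B\xi).
\end{equation}
Since $E(p)(v,\xi)=0$ forces $v\in\DA$, we get $\operatorname{Ker}E(i\omega)=\WW_\omega$.

\begin{lemma}\label{LEM:RightInverse}
Assume \textbf{(SOL)} and \textbf{(REG)}, and put $E^\sharp(p):=E(-\bar p)^*$. For some $\sigma\in(0,\mu/6)$ the function $L:=E^\sharp(EE^\sharp)^{-1}$ is defined, bounded and analytic in the strip $|\re p|<3\sigma$. The operator $L(i\omega)E(i\omega)$ is the orthogonal projector onto $\WW_\omega^\perp$.
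\end{lemma}
\begin{proof}
Given $\eta\in\Ha$, solve $r_\omega(z')=\kappa\eta$ by \textbf{(SOL)} and put $z:=(\eta,0)+z'$. By \eqref{EQ:EFormula} we have $E(i\omega)z=\eta$, and $|z|_\WW\le c|\eta|_\alpha$. Hence
\[
|\eta|_\alpha^2=(z,E(i\omega)^*\eta)_\WW\le c|\eta|_\alpha|E(i\omega)^*\eta|_\WW .
\]
So $EE^\sharp$ is uniformly positive definite on the imaginary axis. It is bounded and analytic for $|\re p|<\mu$, and hence Lipschitz for $|\re p|\le\mu/2$ by Cauchy's estimates. Therefore it has a uniformly bounded inverse in a narrower strip. The last claim is the usual formula for the projector onto $(\operatorname{Ker}E(i\omega))^\perp$. \qed
\end{proof}

Put $S(p):=QL(p)\in\LL(\Ha;\WW)$. If $m$ satisfies \eqref{EQ:Log}, let $\theta$ be the outer function in $\CC_0$ with
\[
\log|\theta(s+ia)|=\frac1{2\pi}\int_\RR\frac{s\log m(\omega)}{s^2+(\omega-a)^2}\,d\omega .
\]
Then $|\theta|\le1$ and $|\theta(i\omega)|^2=m(\omega)$ almost everywhere. Splitting the integral into unit intervals and using \eqref{EQ:Log}, we obtain
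\begin{equation}\label{EQ:ThetaBelow}
\inf\{|\theta(p)|:\sigma\le\re p\le2\sigma\}>0 .
\end{equation}

The next lemma uses the standard splitting of an analytic function by Cauchy integrals.

\begin{lemma}\label{LEM:Multiplier}
There is a bounded analytic function $K\colon\CC_0\to\LL(\Ha;\WW)$ which has boundary values in norm almost everywhere, and they satisfy
\begin{equation}\label{EQ:SK}
\|S(i\omega)-K(i\omega)\|\le c\sqrt{m(\omega)} .
\end{equation}
\end{lemma}
\begin{proof}
For $j=1,2$ and $\re p\ge0$ with $\re p\ne j\sigma$, put
\[
h_j(p):=\frac1{2\pi i}\int_{j\sigma-i\infty}^{j\sigma+i\infty}\frac{S(\zeta)}{\theta(\zeta)}\,\frac{3\sigma\,d\zeta}{(\zeta-p)(3\sigma+p-\zeta)} .
\]
For $\sigma\le\re\zeta\le2\sigma$ the function $S/\theta$ is bounded by \eqref{EQ:ThetaBelow}, and $\re(3\sigma+p-\zeta)\ge\sigma$. So $h_j$ is analytic and continuous up to the imaginary axis. By the Cauchy--Schwarz inequality it is bounded where $|\re p-j\sigma|\ge\sigma/2$.

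The residue theorem gives $h_2-h_1=S/\theta$ for $\sigma<\re p<2\sigma$. Hence the formulas
\[
K:=S-\theta h_2\quad(0<\re p<2\sigma),\qquad K:=-\theta h_1\quad(\re p>\sigma)
\]
define one analytic function in $\CC_0$. The first formula bounds it for $\re p\le3\sigma/2$, and the second for $\re p\ge3\sigma/2$. The first also yields the boundary values and \eqref{EQ:SK}. \qed
\end{proof}

\begin{proofC}
\textit{Step 1: a pointwise inequality.} Evaluate all functions at $i\omega$. For $z\in\WW$ put $\eta:=Ez$ and $z_0:=z-L\eta$. By Lemma \ref{LEM:RightInverse} we have $z_0\in\WW_\omega$ and $|z_0|_\WW^2=|z|_\WW^2-|L\eta|_\WW^2$. Expanding $\FF(z_0)$, we find
\[
\FF(z)-2\re(K\eta,z)_\WW=\FF(z_0)+2\re((S-K)\eta,z)_\WW-\FF(L\eta).
\]
By \eqref{EQ:Margin} and \eqref{EQ:SK}, the right-hand side is at most $-m|z|_\WW^2+c\sqrt m\,|\eta|_\alpha|z|_\WW+c|\eta|_\alpha^2$. So there is $\gamma>0$ such that, for almost all $\omega$ and all $z\in\WW$,
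\begin{equation}\label{EQ:Pointwise}
\FF(z)-2\re(KEz,z)_\WW\le-\tfrac12m|z|_\WW^2+\gamma|Ez|_\alpha^2 .
\end{equation}

\textit{Step 2: the functional.} For $y\in\YY$ and $v_0\in\XX$ put $\eta_{y,v_0}:=E\hat y-g_{v_0}\in H^2(\CC_0;\Ha)$ and
\[
\JJ(y,v_0):=\int_0^\infty\FF(y(t))dt-2\re\langle K\eta_{y,v_0},\hat y\rangle-2\gamma\|\eta_{y,v_0}\|_2^2 .
\]
This is a Hermitian form, and $\JJ(0,v_0)\ge-c|v_0|_\XX^2$ by \eqref{EQ:gBound}. Integrating \eqref{EQ:Pointwise} with $z=\hat y(i\omega)$ and using $\|E\hat y\|_2^2\le2\|\eta_{y,v_0}\|_2^2+2\|g_{v_0}\|_2^2$, we obtain
\begin{equation}\label{EQ:JUpper}
\JJ(y,v_0)\le-\tfrac12\|\theta\hat y\|_2^2+2|\langle Kg_{v_0},\hat y\rangle|+2\gamma\|g_{v_0}\|_2^2 .
\end{equation}

\textit{Step 3: the upper bound.} We claim that
\begin{equation}\label{EQ:Cross}
|\langle Kg_{v_0},\hat y\rangle|\le c|v_0|_\XX\|\theta\hat y\|_2 .
\end{equation}
With $K-S$ in place of $K$, this follows from \eqref{EQ:SK} and \eqref{EQ:gBound}. The function $Sg_{v_0}$ is analytic for $|\re p|<3\sigma$, and its $L_2$-norms on vertical lines are at most $c|v_0|_\XX$. So it is the two-sided Laplace transform of a function $f$ with $\|e^{\sigma\cdot}f\|_{L_2(\RR;\WW)}\le c|v_0|_\XX$. Therefore
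\[
|\langle Sg_{v_0},\hat y\rangle|=\Big|\int_0^\infty(e^{\sigma t}f(t),e^{-\sigma t}y(t))_\WW dt\Big|\le c|v_0|_\XX\|\hat y(\sigma+\cdot)\|_2 .
\]
By \eqref{EQ:ThetaBelow}, and since $\theta\hat y\in H^2(\CC_0;\WW)$,
\[
\|\hat y(\sigma+\cdot)\|_2\le c\|(\theta\hat y)(\sigma+\cdot)\|_2\le c\|\theta\hat y\|_2 .
\]
This proves \eqref{EQ:Cross}. Now \eqref{EQ:JUpper} gives $\JJ(y,v_0)\le c|v_0|_\XX^2$.

\textit{Step 4: concatenation.} Let $w=(v,\xi)\in\MM$, $w_T:=w\diamond_T0$ and $y':=w\diamond_Ty$. Then $\widehat{y'}=\hat w_T+e^{-pT}\hat y$. From \eqref{EQ:Parts} with $\chi(t)=e^{-pt}$ and from \eqref{EQ:EFormula} we get $E\hat w_T=g_{v(0)}-e^{-pT}g_{v(T)}$. Hence
\[
\eta_{y',v(0)}=e^{-pT}\eta_{y,v(T)} .
\]
Since $K\eta_{y,v(T)}\in H^2(\CC_0;\WW)$, the function $e^{-pT}K\eta_{y,v(T)}$ is the transform of a function supported in $[T,\infty)$. So it is orthogonal to $\hat w_T$. Thus the last two terms in $\JJ(y',v(0))$ coincide with those in $\JJ(y,v(T))$. This is \eqref{EQ:JConcat} with $\delta=0$, and Lemma \ref{LEM:Sup} applies. \qed
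\end{proofC}

\begin{proofD}
For necessity, apply \eqref{EQ:Diss} to the process $e^{i\omega\cdot}z$ with $z\in\WW_\omega$.

For sufficiency we use the analytic Fredholm theorem \cite[Theorem VI.14]{ReedSimon}: an analytic operator function on a connected domain, which differs from a fixed invertible operator by compact ones and is invertible at some point, has a meromorphic inverse.

Suppose that $\Phi$ is analytic in a strip around the imaginary axis and $\Phi(i\omega)\ge0$. Suppose also that, for some invertible $\Phi_\infty$, the operators $\Phi(p)-\Phi_\infty$ are compact and $\Phi(i\omega)\to\Phi_\infty$ in norm as $|\omega|\to\infty$. Then $\Phi^{-1}$ has finitely many poles on the axis and is bounded there away from them. Put $m(\omega):=\min\{1,\|\Phi(i\omega)^{-1}\|^{-1}\}$, with $m=0$ at the poles. This function satisfies \eqref{EQ:Log}, and $\Phi(i\omega)\ge m(\omega)I$. We construct such a $\Phi$ in each case.

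a) Condition \textbf{(REG)} holds by analyticity. To check \textbf{(SOL)}, use $R(i\omega)$ for large $|\omega|$. On a compact interval of $\omega$, the norm-continuous family of surjections $r_\omega\in\LL(\DA\times\Xi;\HH)$ has uniformly bounded right inverses. So Lemma \ref{LEM:RightInverse} applies, and we put
\[
\Gamma:=I-LE,\qquad\Phi:=-\Gamma Q\Gamma+I-\Gamma .
\]
Since $\Gamma(i\omega)$ is the orthogonal projector onto $\WW_\omega$, we have $\Phi(i\omega)\ge0$.

The operators $R(p+\kappa)\colon\HH\to\Ha$ are compact. Compactness of the embedding also gives $|v|_\alpha\le\epsilon|v|_{\DA}+c_\epsilon|v|_\HH$ for each $\epsilon>0$. By analyticity it follows that $\|R(i\omega+\kappa)\|_{\HH\to\Ha}\to0$ as $|\omega|\to\infty$. Thus $E(p)$ differs from the map $(v,\xi)\mapsto v$ by a compact operator which tends to zero along the axis.

Consequently, the same is true of $\Gamma-\Gamma_\infty$, where $\Gamma_\infty(v,\xi):=(0,\xi)$, and of $\Phi-\Phi_\infty$, where $\Phi_\infty:=-\Gamma_\infty Q\Gamma_\infty+I-\Gamma_\infty$. We have $\Phi_\infty\ge\min\{1,\varepsilon\}I$. On $\WW_\omega$ the inequality $\Phi(i\omega)\ge m(\omega)I$ is exactly \eqref{EQ:Margin}, so Theorem \ref{TH:Deg} applies.

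b) By \textbf{(RES)}, the resolvent exists in a strip around the axis. Put $Y(p)\xi:=(R(p)B\xi,\xi)\in\WW$ and $\Phi(p):=-Y(-\bar p)^*QY(p)$. For $v\in\DA$ we have
\[
R(i\omega)v=(i\omega)^{-1}(v+R(i\omega)Av)\to0\ \text{ in }\Ha\text{ as }|\omega|\to\infty .
\]
By \textbf{(RES)} and density, this convergence holds for all $v\in\HH$. As $B$ is compact, the compact operators $R(i\omega)B\colon\Xi\to\Ha$ tend to zero in norm. So $\Phi$ is as required, with $(\Phi_\infty\xi,\xi)_\Xi=-\FF(0,\xi)$. Since $\WW_\omega=Y(i\omega)\Xi$ and $Y(i\omega)$ is uniformly bounded, \eqref{EQ:Margin} holds with a constant multiple of $m$. Again Theorem \ref{TH:Deg} applies. \qed
\end{proofD}

\section{Invariant cones for semilinear parabolic equations}\label{SEC:Parab}

We adopt the setting of \cite[Section 5]{AnikParab}. Let $A_0$ be a positive definite self-adjoint operator with compact inverse in a real Hilbert space $\HH$, and let $\Ha=\mathcal D(A_0^\alpha)$ with $0\le\alpha<1$. Consider
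\begin{equation}\label{EQ:Semilinear}
\dot v=(-A_0+K_0)v+BF(t,Cv)+W(t).
\end{equation}
Here $\Xi$ and $\mathbb M$ are real Hilbert spaces, $K_0\in\LL(\Ha;\HH)$, $B\in\LL(\Xi;\HH)$ and $C\in\LL(\Ha;\mathbb M)$. The maps $W$ and $F$ are continuous, and $F(t,\cdot)$ has Lipschitz constant $\Lambda>0$.

Fix $\nu\in\RR$ and put $A:=-A_0+K_0+\nu I$. By \cite[Theorem 6]{AnikParab}, this operator has domain $\mathcal D(A_0)$ and generates an analytic semigroup in $\HH$. By the same theorem, if $v_1$ and $v_2$ are $\Ha$-valued mild solutions of \eqref{EQ:Semilinear}, then $e^{\nu t}(v_1-v_2)$ solves \eqref{EQ:System} with $\xi=e^{\nu t}(F(t,Cv_1)-F(t,Cv_2))$. Resolvents below refer to complexifications.

\begin{corollary}\label{COR:Cones}
Suppose that $A$ has no imaginary eigenvalues and
\begin{equation}\label{EQ:Critical}
\|CR(i\omega)B\|\le\Lambda^{-1}\quad\text{for all }\omega\in\RR .
\end{equation}
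Then there is a real quadratic form $V$ on $\Ha$ with $|V(v)|\le c|A_0^{\alpha-1/2}v|_\HH^2$ such that $e^{2\nu t}V(v_1(t)-v_2(t))$ is non-increasing for any two solutions of \eqref{EQ:Semilinear}. If $C$ is injective, then $V$ is positive on the stable subspace of $A$ in $\Ha$ and negative on the unstable one.
\end{corollary}
\begin{proof}
Apply case a) of Theorem \ref{TH:DegCompact} to the complexified system with $\FF(v,\xi)=\Lambda^2|Cv|_{\mathbb M}^2-|\xi|_\Xi^2$. To identify $\XX$, put $R_0(p):=(pI+A_0)^{-1}$. Then
\[
R=(I+R(K_0+\nu I))R_0,\qquad R_0=(I-R_0(K_0+\nu I))R .
\]
The first factors on the right are bounded analytic functions from $\CC_\mu$ to $\LL(\Ha)$. So, by Lemma \ref{LEM:Trace}, $|v|_\XX^2$ is equivalent to
\[
\int_0^\infty e^{-2\mu t}|A_0^\alpha e^{-tA_0}v|_\HH^2dt=\tfrac12|A_0^\alpha(A_0+\mu I)^{-1/2}v|_\HH^2 .
\]
Hence $\Ha\subset\XX$, and the restriction of the Lyapunov form to real vectors has the stated bound. Monotonicity follows from \eqref{EQ:Diss}, since $\FF\ge0$ along $e^{\nu t}(v_1-v_2)$.

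Now take $\xi=0$ in \eqref{EQ:Diss}. Solutions in the stable subspace decay in $\Ha$ as $t\to+\infty$, and those in the unstable subspace decay as $t\to-\infty$. This gives, respectively,
\[
V(v(0))\ge\Lambda^2\int_0^\infty|Cv(t)|_{\mathbb M}^2dt,\qquad V(v(0))\le-\Lambda^2\int_{-\infty}^0|Cv(t)|_{\mathbb M}^2dt ,
\]
and the sign properties follow. \qed
\end{proof}

Theorem 7 of \cite{AnikParab} requires a strict inequality in \eqref{EQ:Critical}. Corollary \ref{COR:Cones} shows that an invariant cone $\{V\le0\}$ persists at equality, also for non-self-adjoint linear parts. We do not assert that an inertial manifold exists in this critical case. In the strict case Theorems \ref{TH:Main} and \ref{TH:Explicit} give the same exponent $\alpha-1/2$, but there it can also be extracted from \cite{AnikDelay}.

\section{Optimality of the conditions}\label{SEC:Sharp}

\subsection{\textbf{The strict case}}\label{SUB:Strict}

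Item 1 of Theorem \ref{TH:Main} cannot be replaced by \eqref{EQ:Classical}, even if $A$ has no imaginary spectrum. Take $\Ha=\HH=\ell_2$, $A=\operatorname{diag}(-1/n+in)$, $B=0$ and $\FF=-|\xi|_\Xi^2$. Then $\WW_\omega=\{0\}\times\Xi$ and \eqref{EQ:Classical} holds. But for the $n$-th basis vector, $\xi=0$ and $\omega=n$, inequality \eqref{EQ:Residual} reads $\delta\le\gamma n^{-2}$. So items 1--4 all fail.

The norm $|\cdot|_\XX$ cannot be replaced by a weaker one. Let $G(t)$ be exponentially stable and $\FF(v,0)\ge0$. If $V$ is continuous on $\DA$ and satisfies \eqref{EQ:Diss}, then
\begin{equation}\label{EQ:Lower}
V(v_0)\ge\delta\int_0^\infty|G(t)v_0|_\alpha^2dt\ge\delta|v_0|_\XX^2\quad\text{for }v_0\in\DA .
\end{equation}

In particular, \textbf{(RES)} and \eqref{EQ:Classical} do not imply item 4. Let $\HH=\ell_2(\CC^2)$, let $A$ act on the $n$-th block as $\operatorname{diag}(-n,-2n)$, and put
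\[
|v|_\alpha^2:=|v|_\HH^2+\sum_nn^2|v_{n,1}-v_{n,2}|^2 .
\]
Then \textbf{(RES)} holds, and so does \eqref{EQ:Classical} for $B=0$ and $\FF=-|\xi|_\Xi^2$. For the vector $v_0$ equal to $(1,1)$ in the $n$-th block and to zero elsewhere, we have $|v_0|_\alpha^2=2$, while the integral in \eqref{EQ:Lower} is at least $n/12$.

\subsection{\textbf{The degenerate case}}

Condition \textbf{(SOL)} cannot be omitted from Theorem \ref{TH:Deg}, even for matrices. Take $\HH=\CC^2$, $\Xi=\{0\}$, $A(v_1,v_2)=(v_2,0)$ and $\FF(v)=\operatorname{Im}(v_1\bar v_2)$. Then \eqref{EQ:Margin} holds with $m(0)=0$ and $m=1$ elsewhere. At $v=(ia,1)$ with $a\in\RR$ we have $\FF(v)=a$, while $2\re(Pv,Av)$ does not depend on $a$ for any $P=P^*$. So there is no Lyapunov form.

To study \eqref{EQ:Log}, call a system \textit{stable} if $\Ha=\HH$ and $G(t)$ is exponentially stable. Such a system satisfies \textbf{(RES)}. Any Lyapunov form is then bounded on $\HH$. Letting $T\to\infty$ in \eqref{EQ:Diss}, we see that it satisfies
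\begin{equation}\label{EQ:Available}
V(v(0))\ge\int_0^\infty\FF(v(t),\xi(t))dt\quad\text{whenever }\xi\in L_2(0,\infty;\Xi).
\end{equation}
The \textit{frequency function} of a stable system with a form $\FF$ is the self-adjoint operator $\Psi(\omega)$ given by $(\Psi(\omega)\xi,\xi)_\Xi=-\FF(R(i\omega)B\xi,\xi)$.

\begin{theorem}\label{TH:SharpFinite}
Let $\Psi\ge0$ be the frequency function of a stable system with $\Xi=\CC^k$, and put $m(\omega):=\min\{1,\lambda_{\min}(\Psi(\omega))\}$. All stable systems with this frequency function admit a Lyapunov form with margin $0$ if and only if $m$ satisfies \eqref{EQ:Log}.
\end{theorem}
\begin{proof}
Sufficiency follows from Theorem \ref{TH:Deg}, since $|z|_\WW\le c|\xi|_\Xi$ on $\WW_\omega$.

Suppose that \eqref{EQ:Log} fails. A bounded, uniformly positive definite measurable matrix function on $\RR$ has the form $\Theta(i\omega)^*\Theta(i\omega)$, where $\Theta$ and $\Theta^{-1}$ are bounded and analytic in $\CC_0$ \cite{RosRov}. Let $\Theta_\epsilon$ be such a factor of $\Psi+\epsilon I$, where $0<\epsilon\le1$. We have $\det(\Psi+\epsilon I)\le c\min\{1,m+\epsilon\}$. The Poisson formula for the bounded harmonic function $\log|\det\Theta_\epsilon|$ gives
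\[
\log|\det\Theta_\epsilon(1+ia)|\le c+\frac1{4\pi}\int_a^{a+1}\log\min\{1,m(\omega)+\epsilon\}\,d\omega .
\]
By monotone convergence, the infimum of the right-hand side over $a$ and $\epsilon$ is $-\infty$. So there are $a_n$, $\epsilon_n$ and unit vectors $f_n$ with $|\Theta_{\epsilon_n}(1+ia_n)^{-1}f_n|\ge n^2$. Define $\xi_n\in L_2(0,\infty;\CC^k)$ by
\[
\hat\xi_n(p):=(p+1-ia_n)^{-1}\Theta_{\epsilon_n}(p)^{-1}f_n .
\]
Then $\frac1{2\pi}\int_\RR(\Psi\hat\xi_n,\hat\xi_n)d\omega\le\frac12$ and $|\hat\xi_n(1+ia_n)|\ge n^2/2$. Let $b_n$ be the unit vector in the direction of $\hat\xi_n(1+ia_n)$.

Add to the system a component $u\in\ell_2$ with $\dot u_n=(-1+ia_n)u_n$, and add to $\FF$ the bounded form $2\re(\xi,\sum_nn^{-1}u_nb_n)$. The new system is stable and has the same frequency function. Start it at $(0,e_n)$, where $e_n$ is the $n$-th basis vector of $\ell_2$, and use the control $\xi_n$. By \eqref{EQ:Available}, a Lyapunov form would satisfy
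\[
V(0,e_n)\ge-\tfrac12+2n^{-1}|\hat\xi_n(1+ia_n)|\ge n-\tfrac12 .
\]
This contradicts its boundedness. \qed
\end{proof}

\subsection{\textbf{An example with one degenerate frequency}}

For infinitely many inputs the obstruction may be concentrated at a single frequency. The following example also shows that compactness cannot be omitted from Theorem \ref{TH:DegCompact}. The choice of the space is suggested by the Watson--Nevanlinna uniqueness theorem from Borel summation.

\begin{theorem}\label{TH:SharpExample}
There is a stable system with $A=-I$ and $\FF(0,\xi)=-|\xi|_\Xi^2$ which satisfies \eqref{EQ:Margin} with $m(\omega)=c\exp(-1/|\omega|)$ and has no Lyapunov form with margin $0$.
\end{theorem}
\begin{proof}
\textit{Step 1: the space.} Put $\|\varphi\|_0^2:=\int_\RR e^{-|x|}|\varphi(x)|^2dx$. Let $\Xi$ be the Hilbert space of all $\varphi\in C^\infty(\RR)$ with
\[
|\varphi|_\Xi^2:=\sum_{n\ge0}a_n(\varphi)^2<\infty,\qquad a_n(\varphi):=\frac{\|\varphi^{(n)}\|_0}{4^nn!} .
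\]
It contains the constants. By the Sobolev inequality, on each compact set we have $|\varphi^{(n)}|\le c\,4^n(n+1)!$. So all elements of $\Xi$ are real-analytic.

Let $(\mathcal I\varphi)(x):=\int_0^x\varphi(s)ds$. Young's convolution inequality on each half-line gives $\|\mathcal I|\varphi|\|_0\le2\|\varphi\|_0$. Also $a_n(\mathcal I\varphi)=a_{n-1}(\varphi)/(4n)$ for $n\geq 1$. Thus $\mathcal I\in\LL(\Xi)$, and we put $N:=\mathcal I^*$.

\textit{Step 2: a resolvent estimate.} For real $\omega\ne0$ the equation $i\omega\psi-\mathcal I\psi=\varphi$ has the solution
\[
\psi(x)=\frac{\varphi(x)}{i\omega}-\frac1{\omega^2}\int_0^xe^{(x-s)/(i\omega)}\varphi(s)ds .
\]
With $q:=|\omega|^{-1}+2\omega^{-2}$ we get $a_0(\psi)\le qa_0(\varphi)$. Differentiating the equation, we obtain
\[
a_n(\psi)\le\frac{a_{n-1}(\psi)}{4n|\omega|}+qa_n(\varphi)\quad\text{for }n\ge1 .
\]
By induction,
\[
a_n(\psi)\le q\sum_{j=0}^n\frac{(4|\omega|)^{-(n-j)}}{(n-j)!}\,a_j(\varphi).
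\]
Hence $|\psi|_\Xi\le M(\omega)|\varphi|_\Xi$ with the even function $M(\omega):=q\exp(1/(4|\omega|))$. Passing to adjoints, we find
\begin{equation}\label{EQ:NBelow}
|(i\omega I-N)f|_\Xi\ge M(\omega)^{-1}|f|_\Xi\quad\text{for all }f\in\Xi,\ \omega\ne0 .
\end{equation}

\textit{Step 3: eigenvectors.} For $s\ge1$ define $k_s^\pm\in\Xi$ by
\[
(\varphi,k_s^\pm)_\Xi=\int_0^\infty e^{-sx}\varphi(\pm x)dx .
\]
Fubini's theorem gives $Nk_s^\pm=\pm s^{-1}k_s^\pm$. In particular, $k:=k_1^+$ is a nonzero vector with $Nk=k$.

If $\varphi$ is orthogonal to all $k_s^-$, then it vanishes on the negative half-line by uniqueness for the Laplace transform. Being analytic, it vanishes identically. So the linear span $\Xi_-$ of the vectors $k_s^-$ is dense in $\Xi$. For $f\in\Xi_-$ the function $e^{tN}f$ decays exponentially as $t\to+\infty$.

\textit{Step 4: the system.} In $\HH=\Xi\times\Xi$ consider
\begin{gather*}
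\dot v_1=-v_1+\xi,\qquad\dot v_2=-v_2,\\
\FF(v,\xi):=-|\xi-(I+N)v_1|_\Xi^2+2\re(\xi,v_2)_\Xi .
\end{gather*}
For $z\in\WW_\omega$ we have $v_2=0$ and $\xi=(1+i\omega)v_1$. Thus $\FF(z)=-|(i\omega I-N)v_1|_\Xi^2$ and $|z|_\WW^2=(2+\omega^2)|v_1|_\Xi^2$. Since $(2+\omega^2)M(\omega)^2\le c\exp(1/|\omega|)$, estimate \eqref{EQ:NBelow} gives \eqref{EQ:Margin} with the stated $m$, where $m(0)=0$.

Now take $f\in\Xi_-$, the initial state $(0,k)$ and the control $\xi(t):=e^{tN}(I-N)f$, which is square-integrable. Direct integration gives
\[
\xi(t)-(I+N)v_1(t)=e^{-t}(I-N)f,\qquad\int_0^\infty e^{-t}\xi(t)dt=f .
\]
By \eqref{EQ:Available}, a Lyapunov form would satisfy
\[
V(0,k)\ge-\tfrac12|(I-N)f|_\Xi^2+2\re(f,k)_\Xi .
\]
By density this extends to all $f\in\Xi$. For $f=nk$ it yields $V(0,k)\ge2n|k|_\Xi^2$ for every $n$, which is impossible. \qed
\end{proof}

\end{document}
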